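# Short proofs of Goldberg's periodicity and consistency theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs, at full strength, of the two headline theorems of Goldberg's *Even ordinals and the Kunen inconsistency*. The first says that, in ZF, a nontrivial elementary embedding $V_\alpha\to V_\alpha$ is definable over $V_\alpha$ exactly when $\alpha$ is odd. Our proof takes about a page and quotes no prior result on such embeddings. The second derives the consistency of ZFC + $I_0$ from DC and an embedding $V_{\lambda+3}\to V_{\lambda+3}$. Its central step, the existence of sharps, was proved through a Coding Lemma and an analysis of $\theta_{\lambda+2}$. We replace that development by a short argument about fixed points.

## 1. The theorems and what is new

We work in ZF. An ordinal is *even* if it has the form $\lambda+2n$ with $\lambda$ a limit and $n<\omega$. Let $\mathscr E(M)$ be the set of elementary embeddings $M\to M$. For nontrivial $j$, put $\kappa_0=\operatorname{crit}j$, $\kappa_{n+1}=j(\kappa_n)$ and $\kappa_\omega(j)=\sup_n\kappa_n$.

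The first theorem of [1] is the following.

**Theorem 1 (periodicity).** *Let $\epsilon$ be even.*

*(a) Every $j\in\mathscr E(V_{\epsilon+1})$ is definable over $V_{\epsilon+1}$ from $j[V_\epsilon]$, by a formula that does not depend on $j$.*

*(b) No nontrivial $j\in\mathscr E(V_\epsilon)$ is definable over $V_\epsilon$ from parameters.*

The abstract of [1] singles out the next theorem. Here $I_0$ asserts that for some $\mu$ there is an elementary embedding $L(V_{\mu+1})\to L(V_{\mu+1})$ with critical point below $\mu$. The principle $\mathrm{DC}_X$ says that every nonempty tree of finite sequences from $X$ without terminal nodes has an infinite branch.

**Theorem 2 (consistency).** *Let $j:V_{\lambda+3}\to V_{\lambda+3}$ be $\Sigma_1$-elementary, with critical point $\kappa$ and $\kappa_\omega(j)=\lambda$. Assume $\mathrm{DC}_{V_{\lambda+1}}$. Then there is a set generic extension $N$ such that $V_\kappa^N\models\mathrm{ZFC}+I_0$. In particular, $\mathrm{ZFC}+I_0$ is consistent.*

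The main step towards Theorem 2 uses no choice.

**Theorem 3 (sharps).** *Let $\epsilon$ be even and let $j:V_{\epsilon+3}\to V_{\epsilon+3}$ be nontrivial and $\Sigma_1$-elementary. Then $(V_{\epsilon+1}\cup\{A\})^\#$ exists for every $A\subseteq V_{\epsilon+1}$.*

### Previous proofs

Theorem 1 is due to Goldberg and, independently, Schlutzenberg, who had earlier proved the limit case. The proof in [1] lifts embeddings to auxiliary structures $\mathcal H_\alpha$ and defines a canonical extension operation. It then proves an extension property and a cofinality property by simultaneous induction. For (b) at successor ranks it uses the internal relation on ultrafilters and the wellfoundedness of a Ketonen order.

The simplest proof I know in the literature is that of Goldberg and Schlutzenberg [2]. It also develops canonical extensions and cofinality at successor ranks. For (b) it adapts Suzuki's least critical point argument [8], treating limit and successor ranks separately.

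Theorems 2 and 3 are due to Goldberg. His proof of Theorem 3, the only one I know, combines an ultrapower construction with four results:

- a generalized Coding Lemma;
- the nonexistence of a sequence of surjections from $V_{\epsilon+1}$ onto all ordinals below $\theta_{\epsilon+2}$;
- a lemma of Woodin producing sets fixed by $j$;
- a choiceless version of Woodin's theorem deriving sharps from a difference in $\theta_{\epsilon+2}$ between two inner models.

He deduces Theorem 2 by citing Cramer's reflection theorem [3] and Woodin's theorem on forcing the Axiom of Choice [9].

### What is new

The contribution is in the proofs of Theorems 1 and 3.

For Theorem 1(a), the induction hypothesis is just (a) itself, and the inductive step is the single calculation (3) below. For (b), one argument about types covers limit and successor ranks. We need no cofinality property, canonical extension at successor ranks, auxiliary structures, ultrapowers or partial elementarity. The underlying ideas of pulling back along $j$, minimizing the critical point and intersecting countably many sets come from [1, 2, 8]. Formula (3) is a concrete form of the ultrapower description of $j$ in [1, 2]. The simplification is that it can be checked directly and then carries the whole induction.

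For Theorem 3, the fixed point argument of §4.3 replaces all four results listed above.

We also prove in full the two known tools concerning embeddings that Theorem 2 needs: Woodin's ultrapower construction (Lemma 4) and Cramer's reflection theorem (Proposition 5). I claim no new idea in those two proofs. The results we quote are the standard theory of sharps and, as in [1], Woodin's forcing theorem. Neither is needed for Theorem 1.

A recent preprint [11] claims that the hypothesis of Theorem 3 is inconsistent. I have not verified that claim, and nothing here depends on it.

## 2. Conventions

The set $V_\alpha$ is definable without parameters in $V_{\alpha+1}$. So each $j\in\mathscr E(V_{\alpha+1})$ fixes it and restricts to a member of $\mathscr E(V_\alpha)$. A nontrivial $j\in\mathscr E(V_\alpha)$ has a critical point $\kappa>\omega$ and fixes $V_\kappa$ pointwise.

We use the Quine–Rosser pairing function. Every infinite $V_\alpha$ is closed under it, and it is definable there without parameters. With it, a relation on $V_\alpha$, or a finite or $\omega$-sequence of subsets of $V_\alpha$, is coded by one subset of $V_\alpha$. We apply embeddings to such objects through their codes.

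Let $j\in\mathscr E(V_\alpha)$, and let $S_0,S_1,\dots$ be subsets of some $D\in V_\alpha$. Since $j$ fixes $\omega$ and its elements,

$$j\Big(\bigcap_n S_n\Big)=\bigcap_n j(S_n),\qquad j\Big(\bigcup_n S_n\Big)=\bigcup_n j(S_n).\tag{1}$$

## 3. Proof of Theorem 1

### Part (a)

We use induction on even $\epsilon$. If $\epsilon$ is a limit and $A\subseteq V_\epsilon$, then
$$j(A)=\bigcup_{\xi<\epsilon}j(A\cap V_\xi),$$
since $j(A\cap V_\xi)=j(A)\cap V_{j(\xi)}$ and $j(\xi)\geq\xi$. This defines $j$ from $j\restriction V_\epsilon\in V_{\epsilon+1}$, which is the unique $\in$-isomorphism of $V_\epsilon$ onto $j[V_\epsilon]$.

Now suppose (a) holds for $\epsilon$, with formula $\varphi(x,z,q)$, where $q$ is the parameter. Put $X=V_{\epsilon+1}$. For $y\subseteq X$ and $q\in X$ let
$$y^q=\{x\in X:\ \exists z\in y\ \ X\models\varphi(x,z,q)\}.$$
This operation is definable without parameters in $V_{\epsilon+2}$ and in $V_{\epsilon+3}$. For an elementary self-embedding $j$ of either of these ranks, let
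$$p=j[V_\epsilon],\qquad U=\{S\subseteq X:\ p\in j(S)\}.$$
Since $\varphi(\cdot,\cdot,p)$ defines $j\restriction X$, every $y\subseteq X$ satisfies

$$j(y)^p=\{x\in X:\ j(x)\in j(y)\}=y.\tag{2}$$

Let $j\in\mathscr E(V_{\epsilon+3})$. For $A\in V_{\epsilon+3}$ and $y\in V_{\epsilon+2}$, equation (2) and elementarity give

$$y\in j(A)\iff j(y)^p\in j(A)\iff p\in j\big(\{q\in X:\ y^q\in A\}\big).\tag{3}$$

Hence
$$j(A)=\big\{y\in V_{\epsilon+2}:\ \{q\in X:y^q\in A\}\in U\big\}.$$
This defines $j$ over $V_{\epsilon+3}$ from $U\in V_{\epsilon+3}$. In turn $U$ is definable from $r=j[V_{\epsilon+2}]$, because $p=r\cap V_\epsilon$ and, by (2), $U=\{Z^p:\ p\in Z\in r\}$. So (a) holds for $\epsilon+2$. ∎

### Part (b)

Let $\eta$ be even, and suppose some nontrivial member of $\mathscr E(V_\eta)$ is definable over $V_\eta$ from parameters. Take such a $j$ with the least possible critical point $\kappa$. Say $j$ is defined by $\psi(\cdot,\cdot,c)$. Define a set $D\in V_\eta$, a point $p\in j(D)$, and sets $c_q$ for $q\in D$, as follows.

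- If $\eta$ is a limit, take $D=V_\xi$ with $\xi<\eta$ and $c\in V_\xi$, and put $p=c$ and $c_q=q$.
- If $\eta=\epsilon+2$, take $D=V_{\epsilon+1}$, and put $p=j[V_\epsilon]$ and $c_q=c^q$.

For each formula $\chi$ with $V_\eta\models\chi(c,j(\kappa))$, let
$$S_\chi=\{q\in D:\ V_\eta\models\chi(c_q,\kappa)\}.$$
Then $p\in j(S_\chi)$ by elementarity, using $j(c)^p=c$ in the successor case. There are only countably many formulas, so (1) shows that some $q$ lies in every $S_\chi$. Thus $(c_q,\kappa)$ and $(c,j(\kappa))$ satisfy the same formulas in $V_\eta$.

These formulas say that $\psi(\cdot,\cdot,c)$ defines a total function, that this function preserves each formula, and that it moves an ordinal below $j(\kappa)$. Therefore $\psi(\cdot,\cdot,c_q)$ defines a member of $\mathscr E(V_\eta)$ that moves an ordinal below $\kappa$. This contradicts the choice of $\kappa$. ∎

## 4. Proof of Theorem 3

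### 4.1 Standard facts about sharps

For a transitive set $Y$, the sharp $Y^\#$ is the theory of $L(Y)$ with constants for $Y$, the elements of $Y$, and the first $\omega$ Silver indiscernibles. Equivalently, it is the unique wellfounded remarkable Ehrenfeucht–Mostowski blueprint over $Y$. We use the following relativizations of the basic facts about $0^\#$. See [4, §§9, 21] and [7], and [6] for the setting of ZF.

**(S1)** (Kunen.) $Y^\#$ exists if and only if there is a nontrivial elementary embedding $L(Y)\to L(Y)$ fixing $Y$ and all its elements.

This has two immediate consequences. If $Y^\#$ exists, then so does $Z^\#$ for every transitive $Z\in Y$. If $Y^\#$ does not exist and $\Delta$ is a proper class of ordinals, then every element of $L(Y)$ is $\Sigma_1$-definable there from parameters in $Y\cup\{Y\}\cup\Delta$. (Otherwise the inverse of the collapse of this hull would be such an embedding.)

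**(S2)** If $Y^\#$ exists, every element of $L(Y)$ is definable from $Y$, elements of $Y$, and Silver indiscernibles. The statement $T=Y^\#$ is absolute between transitive models of ZF that contain $Y,T$ and have the same ordinals. It is downward absolute to all transitive models of ZF containing $Y,T$.

**(S3)** (Condensation.) Suppose $Y$ is closed under pairing, and regard $Y^\#$ as a relation on $Y$. If $\bar Y$ is transitive and $(\bar Y,\in,\bar T)$ embeds elementarily in $(Y,\in,Y^\#)$, then $\bar T=\bar Y^\#$.

The reason for (S3) is that the blueprint conditions other than wellfoundedness are first order in these structures, and the term models of $\bar T$ embed in those of $Y^\#$.

### 4.2 Extending embeddings to inner models

Fix an even $\epsilon$ and put $X=V_{\epsilon+1}$. We keep the notation $\varphi$ and $y^q$ from §3. Classes are definable from parameters, and elementarity for class embeddings is a schema.

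For $A\subseteq X$ and a class $\Gamma$ of ordinals, let $L(X)[A,\Gamma]$ be the model constructed over $X$ relative to $A$ and $\Gamma$. It satisfies ZF in the language with a predicate for $\Gamma$. In that language it has a surjection $\Phi$ from $X\times\mathrm{Ord}$ onto its universe, definable from $X$ and $A$. For $\Gamma=\emptyset$ the model is $L(X,A)$.

The following construction goes back to Woodin [10]; see also [1, 6].

**Lemma 4.** *Let $k\in\mathscr E(V_{\epsilon+2})$ and $M=L(X)[A,\Gamma]$. There is an elementary embedding $i:(M,\Gamma)\to(M',\Gamma')$ into an inner model, defined uniformly from $k,A,\Gamma$, such that:*

1. *$i(B)=k(B)$ for every $B\subseteq X$ in $M$. In particular $i(X)=X$ and $i\restriction X=k\restriction X$, and $i$ maps $L(X,A)$ elementarily into $L(X,k(A))$.*
2. *$i$ is continuous at ordinals of cofinality $\omega$.*

*Proof.* Let $p=k[V_\epsilon]$ and $U=\{S\subseteq X:p\in k(S)\}$. Form the ultrapower of $(M,\Gamma)$ by $U$, using functions in $M$. For $y\in X$, define $f_y:X\to X$ in $M$ by $f_y(q)=y^q\cap V_\epsilon$. By (2),

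$$k(f_y)(p)=y.\tag{4}$$

*Łoś's theorem holds.* Only the existential step needs proof. Suppose $(M,\Gamma)\models\exists w\,\chi(w,f(q))$ for $U$-almost all $q$. Let
$$R=\{(q,y)\in X\times X:\ \exists\xi\ (M,\Gamma)\models\chi(\Phi(y,\xi),f(q))\}.$$
Since $\operatorname{dom}R\in U$, there is $y$ with $(p,y)\in k(R)$. By (4), $(q,f_y(q))\in R$ for almost all $q$. For these $q$ let $g(q)=\Phi(f_y(q),\xi)$, with $\xi$ least that gives a witness, and elsewhere let $g(q)=\emptyset$. Then $g\in M$ is as required.

*The ultrapower is wellfounded.* Suppose $Z$ is a nonempty set of representing functions with no $\in_U$-minimal member. We define a tree $D\subseteq X^{<\omega}$ and functions $g_s\in Z$ for $s\in D$. Start with any $g_\emptyset\in Z$. Given $s\in D$, put $s^\frown y$ in $D$ if some $\Phi(y,\xi)\in Z$ satisfies $\Phi(y,\xi)\in_U g_s$. In that case let $g_{s^\frown y}=\Phi(y,\xi)$ for the least such $\xi$. Every node of $D$ has a successor.

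Define a wellfounded relation $E$ on $D\times X$ by
$$(s,q)\mathrel E(t,r)\iff g_s(q)\in g_t(r).$$
It is coded by a subset of $X$, so $k(E)$ is wellfounded by elementarity. But $g_s\in_U g_t$ says exactly that $(k(s),p)\mathrel{k(E)}(k(t),p)$. So $\{(k(s),p):s\in D\}$ has no $k(E)$-minimal member, a contradiction.

The ultrapower is set-like, since each predecessor of $[f]$ is represented by a function into $\bigcup\operatorname{ran}f\cup\{\emptyset\}$. Let $(M',\Gamma')$ be its transitive collapse, and let $i$ be the ultrapower map.

The map $[f]\mapsto k(f)(p)$, for $f:X\to X$ in $M$, is an $\in$-isomorphism of $i(X)$ onto $X$, where surjectivity follows from (4). Both sets are transitive, so the map is the identity. For $B\subseteq X$ in $M$, it follows that
$$[f]\in i(B)\iff\{q:f(q)\in B\}\in U\iff[f]\in k(B).$$
This proves 1.

Finally, $U$ is countably complete by (1). So every function into an ordinal of cofinality $\omega$ is bounded on a set in $U$. This proves 2. ∎

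**Any set-indexed family of these embeddings has a proper class of common fixed points.** Indeed, given $\xi_0$, let $\xi_{n+1}$ be the least ordinal above all images of $\xi_n$ under the family. By 2, every member of the family fixes $\sup_n\xi_n$.

### 4.3 The fixed point argument

Let $j$ be as in Theorem 3, and let $A\subseteq X$. In $V_{\epsilon+3}$, the set $V_{\epsilon+2}$ is the unique solution of the $\Pi_1$ formula $\forall w\,(w\subseteq v)$. So $j$ fixes it, and $j\restriction V_{\epsilon+2}$ is fully elementary. This restriction is nontrivial by extensionality. Let $\kappa=\operatorname{crit}j$ and $p=j[V_\epsilon]$. Put
$$S=\{k[V_\epsilon]:\ k\in\mathscr E(V_{\epsilon+2}),\ A\in\operatorname{ran}k\}.$$

Consider the statement "every $k\in\mathscr E(V_{\epsilon+2})$ with $A\in\operatorname{ran}k$ has $k[V_\epsilon]\in S$". It is $\Pi_1$ over $V_{\epsilon+3}$ in the parameters $V_{\epsilon+2},A,S$. To see this, quantify universally over codes for $k$ and for the satisfaction relation of $V_{\epsilon+2}$; all other quantifiers are bounded by $V_{\epsilon+2}$. So the statement also holds of $j(A)$ and $j(S)$. Taking $k=j\restriction V_{\epsilon+2}$ gives

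$$p\in j(S).\tag{5}$$

For $k\in\mathscr E(V_{\epsilon+2})$ and $B\subseteq X$, let $i_{k,B}:L(X,B)\to L(X,k(B))$ be given by Lemma 4 with the empty class. Let $\Gamma$ be the proper class of ordinals fixed by all the $i_{k,B}$. Apply Lemma 4 once more, to $j\restriction V_{\epsilon+2}$ and $M=L(X)[A,\Gamma]$, to get
$$i:(M,\Gamma)\to(M',\Gamma').$$
Then $\Delta=\{\delta\in\Gamma:i(\delta)=\delta\}$ is a proper class, and $\Delta\subseteq\Gamma'$.

Call $q\in X$ *good for* $(A,\Gamma)$ if
$$L(X,A^q)\models\theta(\vec\gamma,x,X,A^q)\ \Longrightarrow\ L(X,A)\models\theta(\vec\gamma,z,X,A)$$
for all $\Sigma_1$ formulas $\theta$, all finite sequences $\vec\gamma$ from $\Gamma$, and all $x,z\in X$ with $X\models\varphi(x,z,q)$. This definition is absolute to inner models containing $X$ and $A$ with $\Gamma$ as a predicate. In particular the set $W$ of good $q$ belongs to $M$.

We have $S\subseteq W$. For if $q=k[V_\epsilon]$ and $A=k(B)$, then $A^q=B$ and $z=k(x)$, and the implication is an instance of the elementarity of $i_{k,B}$. So (5) gives $p\in j(W)=i(W)$. In other words,

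$$p\text{ is good for }(j(A),\Gamma').\tag{6}$$

Let $\gamma$ be the element of $\Gamma'$ such that $\Gamma'\cap\gamma$ has order type $\kappa$. Then $\gamma\notin\operatorname{ran}i$. Indeed, $\gamma=i(\beta)$ would give $\kappa=i(\operatorname{ot}(\Gamma\cap\beta))$, whereas $\kappa=\operatorname{crit}i$.

Suppose $(X\cup\{A\})^\#$ does not exist. By (S1), there are $x\in X$, a finite sequence $\vec\delta$ from $\Delta$, and a $\Sigma_1$ formula $\theta$ such that $\gamma$ is the unique $v$ with
$$L(X,A)\models\theta(v,\vec\delta,x,X,A).$$
Applying $i$, we see that $i(\gamma)$ is the unique $v$ with
$$L(X,j(A))\models\theta(v,\vec\delta,j(x),X,j(A)).$$
But $j(A)^p=A$, and $\gamma$ and $\vec\delta$ lie in $\Gamma'$. So (6) shows that $v=\gamma$ is also a solution. Hence $\gamma=i(\gamma)$, a contradiction. ∎

## 5. Proof of Theorem 2

Assume the hypotheses of Theorem 2, and put $X=V_{\lambda+1}$.

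We recall some elementary facts about any nontrivial $k\in\mathscr E(V_\lambda)$ with $\kappa_\omega(k)=\lambda$. It fixes no ordinal in $[\operatorname{crit}k,\lambda)$. Each $\kappa_n$ in its critical sequence is inaccessible, meaning that no element of $V_{\kappa_n}$ maps cofinally into $\kappa_n$. Also $V_{\kappa_0}\prec V_{\kappa_1}$, and applying $k$ repeatedly gives an elementary chain. Hence $V_{\kappa_n}\prec V_\lambda\models\mathrm{ZF}$.

By Theorem 3 with $A=\emptyset$, the sharp $T=X^\#$ exists. Since finite tuples from $X$ are coded in $X$, we may regard $T$ as the relation
$$T(n,x)\iff L(X)\models\theta_n(x,X,\iota_1,\dots,\iota_n),$$
where the $\theta_n$ enumerate all formulas and the $\iota_m$ are the first Silver indiscernibles.

Lemma 4 gives an elementary embedding $L(X,T)\to L(X,j(T))$ that fixes $X$ and sends $T$ to $j(T)$. So $j(T)=T$ by (S2). Thus $j\restriction X$ is an elementary self-embedding of
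$$\mathfrak X=(X,\in,T).$$

For a limit $\mu$ and $e\in\mathscr E(V_\mu)$, write $e^+(x)=\bigcup_{\xi<\mu}e(x\cap V_\xi)$ for $x\subseteq V_\mu$. Say that $e^+$ *preserves* a relation $\bar T\subseteq\omega\times V_{\mu+1}$ if $e^+$ commutes with pairing and $\bar T(n,x)\leftrightarrow\bar T(n,e^+(x))$ for all $n,x$.

**Proposition 5.** *There are $\mu<\kappa$ with $V_\mu\prec V_\lambda$ and a nontrivial $e\in\mathscr E(V_\mu)$ with $\kappa_\omega(e)=\mu$, such that $e^+$ preserves $V_{\mu+1}^\#$.*

The proof, in §§5.1–5.3, uses Laver's square roots and inverse limits [5] and Cramer's generic limit argument [3].

### 5.1 Square roots

Let $R_0$ be the set of nontrivial $k\in\mathscr E(\mathfrak X)$ with $\kappa_\omega(k)=\lambda$. Each such $k$ equals $(k\restriction V_\lambda)^+$, so we may identify it with an element of $X$.

Let $R_{n+1}$ consist of those $k\in R_n$ such that, for all $x,y\in X$ and $\alpha<\operatorname{crit}k$, there is $k'\in R_n$ with

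$$\alpha<\operatorname{crit}k'<\operatorname{crit}k,\qquad k'(x)=k(x),\qquad y\in\operatorname{ran}k'.\tag{7}$$

Each $R_n$ is definable over $V_{\lambda+2}$ from $T$, so $j(R_n)=R_n$.

We claim that $j\restriction X\in R_n$ for all $n$. This holds for $n=0$. Assume it for $n$, fix $x,y\in X$ and $\alpha<\kappa$, and put $z=j(x)$. We need
$$\exists k'\in R_n\ \big(\alpha<\operatorname{crit}k'<\kappa,\ \ k'(x)=z,\ \ y\in\operatorname{ran}k'\big).$$
By elementarity this is equivalent to
$$\exists k'\in R_n\ \big(\alpha<\operatorname{crit}k'<j(\kappa),\ \ k'(j(x))=j(z),\ \ j(y)\in\operatorname{ran}k'\big),$$
which is witnessed by $j\restriction X$. This proves the claim.

In particular, each $R_n$ has members with critical points unbounded in $\kappa$. By $\mathrm{DC}_X$, choose $k_n\in R_n$ with strictly increasing critical points below $\kappa$, and let $\mu$ be the supremum of these critical points. Then $\mu<\kappa$, since $\kappa$ is inaccessible. Also $V_\mu\prec V_\lambda$, since $V_\mu$ is the union of a chain of elementary substructures. Fix this $\mu$ and put $\bar X=V_{\mu+1}$.

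### 5.2 Inverse limits

A *tower* is a sequence $\langle k_n\rangle$ in $R_0$ such that:

- the critical points $\nu_n=\operatorname{crit}k_n$ increase strictly to $\mu$;
- for each $r$, we have $k_n\in R_r$ for all large $n$.

We have just constructed a tower. A *thread* through a tower is a sequence $\langle x_n\rangle$ in $X$ with $k_n(x_{n+1})=x_n$ for all $n$. Since $x_n\cap V_{\nu_n}=x_{n+1}\cap V_{\nu_n}$, a thread has a unique *limit*: a set $x\in\bar X$ with $x\cap V_{\nu_n}=x_n\cap V_{\nu_n}$ for all $n$.

**Lemma 6.** *Given a tower, each $x\in\bar X$ is the limit of exactly one thread. The map $K:\bar X\to X$ that sends $x$ to the first term of this thread is injective, and $x\in y\iff K(x)\in K(y)$.*

*Proof.* Each $a\in V_\mu$ is fixed by almost all $k_m$. Let $K_n(a)$ be the eventual value of $k_n\circ\dots\circ k_m(a)$ as $m\to\infty$. For $x\in\bar X$ put
$$x_n=\bigcup_m K_n(x\cap V_{\nu_m}).$$
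This is a thread by (1). Its limit is $x$, because $k_n,k_{n+1},\dots$ fix $V_{\nu_n}$ pointwise.

For $x=\mu$, this thread consists of the ordinals $\lambda_n=\sup_mK_n(\nu_m)\in[\mu,\lambda]$. They are nonincreasing, hence eventually constant. So for large $n$, the embedding $k_n$ fixes $\lambda_n>\nu_n$, which forces $\lambda_n=\lambda$. Therefore

$$\sup_mK_0(\nu_m)=\lambda.\tag{8}$$

Let $\langle y_n\rangle$ be any thread with limit $x$. Apply $k_0\circ\dots\circ k_m$ to the equation $y_{m+1}\cap V_{\nu_m}=x\cap V_{\nu_m}$. This gives
$$y_0\cap V_{K_0(\nu_m)}=K_0(x\cap V_{\nu_m}).$$
By (8), $y_0=x_0$. A thread is determined by its first term, so the thread is unique and $K$ is injective.

Now let $x,y\in\bar X$ have threads $\langle x_n\rangle,\langle y_n\rangle$. If $x\in V_\mu$, then $x_n=x\in V_{\nu_n}$ for large $n$, and for such $n$,
$$K(x)\in K(y)\iff x_n\in y_n\iff x\in y.$$
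If $x\notin V_\mu$, then $K(x)$ has rank $\lambda$ by (8), so both $x\in y$ and $K(x)\in K(y)$ are false. ∎

Call the maps $K$ arising from towers *limit maps*.

**Lemma 7.** *Let $K$ be a limit map, let $\vec x$ be a finite tuple from $\bar X$, and suppose $\mathfrak X\models\exists v\,\chi(K(\vec x),v)$. Then there are a limit map $K'$ and $y\in\bar X$ such that $K'(\vec x)=K(\vec x)$ and $\mathfrak X\models\chi(K(\vec x),K'(y))$.*

*Proof.* Let $\langle k_n\rangle$ be a tower for $K$, with critical points $\nu_n$. Let $\langle\vec x_n\rangle$ be the tuple of threads with limit $\vec x$. Fix $m\geq1$ such that $k_n\in R_1$ for all $n\geq m$. For these $n$, let $r(n)$ be the largest $r\le n$ with $k_n\in R_r$. Then $r(n)\geq1$ and $r(n)\to\infty$.

Since $k_0\circ\dots\circ k_{m-1}$ is elementary, there is $y_m$ with $\mathfrak X\models\chi(\vec x_m,y_m)$. For $n<m$ put $k'_n=k_n$ and $y_n=k_n(y_{n+1})$. Then $\mathfrak X\models\chi(\vec x_0,y_0)$.

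For $n\geq m$, use (7) and $\mathrm{DC}_X$ to choose successively $k'_n\in R_{r(n)-1}$ and $y_{n+1}\in X$ with
$$\nu_{n-1}<\operatorname{crit}k'_n<\nu_n,\qquad k'_n(\vec x_{n+1})=\vec x_n,\qquad k'_n(y_{n+1})=y_n.$$
Then $\langle k'_n\rangle$ is a tower; let $K'$ be its limit map. The sequences $\langle\vec x_n\rangle$ are threads through it and still have limit $\vec x$. So $K'(\vec x)=K(\vec x)$. The sequence $\langle y_n\rangle$ is also a thread through it, and its limit $y$ satisfies $K'(y)=y_0$. ∎

### 5.3 Proof of Proposition 5

Force with the finite restrictions of limit maps, ordered by reverse inclusion. Let $\pi$ be the union of the generic filter. Below, $X$ and $\bar X$ still denote the ground model sets.

Any condition can be extended to any point of $\bar X$, so $\pi:\bar X\to X$ is total. By Lemma 6, it is an $\in$-isomorphism onto its range. Apply Lemma 7 with $\vec x$ listing the whole domain of a condition. By genericity, this shows that $\operatorname{ran}\pi$ passes the Tarski–Vaught test in $\mathfrak X$. Hence
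$$\pi:(\bar X,\in,\bar T)\to(X,\in,T)$$
is elementary, where $\bar T$ is the pullback of $T$.

By (S2) and (S3), $\bar T=\bar X^\#$ in the extension. Since $\bar X\in X$, the sharp $\bar X^\#$ already exists in $V$ by (S1). By (S2), it equals $\bar T$.

The structure $\mathfrak X$ satisfies the sentence

> there is a nontrivial $e\in\mathscr E(V_\lambda)$ with $\kappa_\omega(e)=\lambda$ such that $e^+$ preserves $T$,

as witnessed by $j\restriction V_\lambda$. This sentence is first order without parameters: $\lambda$ and $V_\lambda$ are definable in $X$, and both $e$ and the satisfaction relation of $V_\lambda$ are elements of $X$. So $(\bar X,\in,\bar X^\#)$ satisfies the same sentence, which is the assertion of the proposition. ∎

### 5.4 Forcing the Axiom of Choice

In ZF, a cardinal $\delta$ is *supercompact* if for every $\alpha>\delta$ there are $\beta>\alpha$, a transitive set $Y$ closed under $V_\alpha$-sequences, and an elementary embedding $V_\beta\to Y$ with critical point $\delta$ that sends $\delta$ above $\alpha$.

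We quote Woodin's theorem [9, Theorem 226 and its proof], in the form in which it is applied in [1, §6.3].

**Theorem (Woodin; ZF).** *Suppose $\delta$ is supercompact, $\mu<\delta$, $V_\mu\prec V_\delta$, and $k\in\mathscr E(V_{\mu+1})$ is nontrivial with $\kappa_\omega(k)=\mu$. Then there are a partial order $\mathbb P\subseteq V_{\mu+1}$, definable over $V_{\mu+1}$ without parameters, a condition $p_0\in\mathbb P$, and a $\mathbb P$-name $\dot{\mathbb Q}$ for a partial order, with the following property. Whenever $G*H\subseteq\mathbb P*\dot{\mathbb Q}$ is generic and $p_0\in G$,*
$$k[G]\subseteq G,\qquad V_{\mu+1}^{V[G][H]}=V_{\mu+1}[G],\qquad V_\delta^{V[G][H]}\models\mathrm{ZFC}.$$

Take $\mu$ and $e$ from Proposition 5. Since $e^+$ preserves $\bar X^\#$, fact (S2) shows that

$$t(x,\bar X,\vec\iota\,)\ \longmapsto\ t(e^+(x),\bar X,\vec\iota\,)\tag{9}$$

is a well-defined elementary embedding $L(\bar X)\to L(\bar X)$. Here $t$ ranges over definable functions, $x$ over $\bar X$, and $\vec\iota$ over increasing tuples of Silver indiscernibles. This embedding fixes $\bar X$ and extends $e^+$, so $e^+\in\mathscr E(V_{\mu+1})$.

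In the ZF model $V_\lambda$, the cardinal $\kappa$ is supercompact, as witnessed by the maps $j^n\restriction V_{\kappa_n}:V_{\kappa_n}\to V_{\kappa_{2n}}$. Also $V_\mu\prec V_\kappa$, since both are elementary in $V_\lambda$. Apply Woodin's theorem in $V_\lambda$ with $\delta=\kappa$ and $k=e^+$.

Let $G*H$ be $V$-generic with $p_0\in G$, and put $N=V[G][H]$. Every element of $V_\kappa^N$ has a name in $V_\lambda$. So $V_\kappa^N\models\mathrm{ZFC}$ and $V_{\mu+1}^N=\bar X[G]$.

Work in $V_\kappa^N$, which contains $\bar X$, $\bar X^\#$, $e$ and $G$. By (S2), formula (9) defines there an elementary embedding $\hat e:L(\bar X)\to L(\bar X)$. It fixes $\mathbb P$ and satisfies $\hat e[G]\subseteq G$. So $\tau_G\mapsto\hat e(\tau)_G$ is an elementary self-embedding of $L(\bar X)[G]$.

This embedding fixes $\mu$, and the $V_{\mu+1}$ of $L(\bar X)[G]$ is all of $V_{\mu+1}^N$. It therefore restricts to an elementary embedding
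$$L(V_{\mu+1}^N)\to L(V_{\mu+1}^N)$$
with critical point below $\mu$. Hence $V_\kappa^N\models\mathrm{ZFC}+I_0$. Consistency statements are arithmetic, so $\mathrm{Con}(\mathrm{ZFC}+I_0)$ also holds in $V$. ∎
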